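\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\om}{\omega}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Construction of the Contiguous Dipole]{A Short Construction of the Contiguous Vortex-Patch Dipole of the 2D Euler Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang and Tong on touching pairs of traveling vortex patches, including the analyticity of the patch boundary and the two-sided bounds on its slope. The patch maximizes the kinetic energy among subgraphs of even, decreasing functions in a ball of $L^2$. All these subgraphs lie in one set of finite energy, so a maximizer exists by dominated convergence. No barriers, topological fixed-point theorems, rearrangement inequalities, or concentration-compactness arguments are needed.
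\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\om$ of a planar ideal fluid evolves by the incompressible Euler equation
\[
\om_t+\bm{u}\cdot\nabla\om=0,\qquad \bm{u}=-\nabla^\perp(-\Delta)^{-1}\om,
\]
where $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$. A profile $\om$ translates rigidly along the $x_1$-axis with speed $c$ when its stream function $\psi$ in the moving frame satisfies
\begin{equation}\label{eq:steady}
\nabla^\perp\psi\cdot\nabla\om=0,\qquad -\Delta\psi=\om,\qquad \lim_{|\vx|\to\infty}-\psi_{x_2}=c.
\end{equation}
For discontinuous $\om$, the first equation means $\dv(\om\nabla^\perp\psi)=0$ in distributions.

This paper concerns solutions made of two patches of opposite sign that share a segment of their boundaries. Such a flow was computed by Sadovskii \cite{Sad} and studied further by Pierrehumbert \cite{Pie} and Saffman--Tanveer \cite{ST}. Its existence was proved independently by Huang--Tong \cite{HT25} and Choi--Jeong--Sim \cite{CJS}. Our purpose is to give a simpler proof of the result of \cite{HT25}.

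\begin{theorem}[Huang--Tong]\label{thm:informal}
For some $c>0$ and some bounded, simply connected domain $D\subset\R^2$ that is symmetric about both axes, $\om_D=\sgn(x_2)\one_D$ solves \eqref{eq:steady} with $\psi=0$ on the $x_1$-axis. The curve $\partial D$ is $C^1$, and it is analytic off the $x_1$-axis.
\end{theorem}

We prove the full version, Theorem \ref{thm:main} below, which also determines the slope of $\partial D$ up to constant factors.

There are at present three approaches to this problem. The fixed-point approach of \cite{HT25} replaces a monotone patch by a superlevel set of $F=\phi/x_2$, where $\phi$ is the stream function that the patch induces. Most of the work goes into preventing degeneration. One builds upper and lower barriers and an auxiliary evolution that preserves them, finds time-periodic solutions by Schauder's theorem, and sends the period to zero. Del Pino--Musso--Wei \cite{dPMW} apply Schauder's theorem directly to the same map, using estimates from \cite{HT25} and barriers verified by computer.

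The vorticity approach maximizes the kinetic energy at fixed impulse, with an auxiliary bound on the circulation in \cite{CJS} and by concentration-compactness in Abe--Choi--Jeong--Sim--Woo \cite{ACJSW}. Building on \cite{ACJSW} and a four-dimensional rearrangement, Qin--Sim--Woo \cite{QSW} obtained the monotonicity and the slope bounds for these maximizers, and also their convexity. The stream function approach of Huang--Tong \cite{HT26} minimizes a scale-invariant quotient by Steiner rearrangement and tightness estimates, and recovers the geometry found in \cite{HT25} through an equivalent problem in $\R^4$. In both variational approaches, the shape of the extremal has to be established after its existence.

We take the monotone patches from the first approach and the energy from the second. Each then removes the main difficulty of the other. A monotone patch of impulse at most one lies in the set $\{|x_1|x_2^2\le1\}$. This set has infinite area and infinite impulse, but we observe that it has \emph{finite energy}. Hence the energy attains its maximum over such patches. The superlevel sets of $F$ are again monotone patches, and a single comparison shows that the maximizer is one of them. This is the equation we want to solve, and it comes with the shape of the patch. The slope estimates are then needed for one function only, and a two-step bootstrap replaces the barriers. Finally, analyticity follows from the implicit function theorem in $C^{1,1/2}$, without the one-sided $C^2$ estimates and the free boundary regularity theorem used in \cite{HT25}.

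Several ingredients are borrowed. The quotient $F$, its monotonicity, and the kernel computations behind \eqref{eq:slice} and \eqref{eq:F1} come from \cite{HT25}; we prove all that we use. Comparing a maximizer of a convex energy with a level set of its own stream function is a classical device, see Burton \cite{Bur} and Eydeland--Turkington \cite{ET}. The proof of analyticity combines the hodograph treatment of streamlines in water waves \cite{CE,CS,EM} with Angenent's parameter trick \cite{Ang}, localized as in Escher--Pr\"uss--Simonett \cite{EPS}. We do not address uniqueness, convexity, stability, or the nonconstant vorticities treated in \cite{ACJSW,HT26,QSW}.

Section \ref{sec:setup} states the full theorem. Section \ref{sec:variational} introduces the variational problem and studies $F$. Section \ref{sec:existence} constructs the patch, and Section \ref{sec:regularity} describes its boundary.

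\section{Contiguous vortex-patch dipoles}\label{sec:setup}

Let $\HH=\{x_2>0\}$. Its Green function is
\[
G(\vx,\vy)=\frac1{4\pi}\ln\frac{(x_1-y_1)^2+(x_2+y_2)^2}{(x_1-y_1)^2+(x_2-y_2)^2}.
\]
To an even function $f\ge0$ on $\R$ we associate
\[
\Omega_f=\{\vy: 0<y_2<f(y_1)\},\qquad \phi(\vx)=\int_{\Omega_f}G(\vx,\vy)\dd\vy,\qquad F(\vx)=\frac{\phi(\vx)}{x_2}.
\]
Functions given on $[-1,1]$ are extended by zero. If $\Omega_f$ is bounded, then $\phi$ is the Newtonian potential of the odd extension $\om$ of $\one_{\Omega_f}$. Thus $\phi$ is odd in $x_2$, $\nabla\phi\to0$ at infinity, and by \cite[Theorem 9.9]{GT} and the Sobolev embedding,
\begin{equation}\label{eq:reg}
-\Delta\phi=\om\ \text{ a.e.},\qquad \phi\in W^{2,r}_{\rm loc}(\R^2)\cap C^{1,\alpha}_{\rm loc}(\R^2)\quad\text{for all } r\in(1,\infty),\ \alpha\in(0,1).
\end{equation}

\subsection{Reformulation of the problem}
It suffices to find a patch that is a superlevel set of its own function $F$.

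\begin{lemma}\label{lem:reduction}
Suppose that $\Omega_f$ is bounded and that, for some $c>0$,
\begin{equation}\label{eq:level}
\Omega_f=\{\vx\in\HH: F(\vx)>c\}.
\end{equation}
Let $\psi=\phi-cx_2$. Then $\dv(\one_{\Omega_f}\nabla^\perp\psi)=0$ in $\R^2$, and the odd extension of $\one_{\Omega_f}$ solves \eqref{eq:steady}.
\end{lemma}

\begin{proof}
Since $\psi$ vanishes on the $x_1$-axis, $\psi\one_{\HH}$ is locally Lipschitz. By \eqref{eq:level}, we have $\one_{\Omega_f}\nabla^\perp\psi=\nabla^\perp(\psi\one_\HH)_+$ a.e., and this field is divergence free. By reflection the same holds for the mirror image of $\Omega_f$. The other two conditions in \eqref{eq:steady} were noted above.
\end{proof}

\subsection{Main result}
The following is \cite[Theorem 2.2]{HT25}. We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Once the profile $f$ has been chosen, the implied constants are fixed positive numbers.

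\begin{theorem}\label{thm:main}
There is an even function $f\in C[-1,1]$, positive on $(-1,1)$ and zero at $\pm1$, with the following properties. Let $D=\{\vx:|x_1|\le1,\ |x_2|\le f(x_1)\}$ and
\begin{equation}\label{eq:speed}
c=\frac1\pi\int_{\Omega_f}\frac{y_2}{(1-y_1)^2+y_2^2}\dd\vy,\qquad \psi=\phi-cx_2.
\end{equation}
\begin{enumerate}
\item The patch $\one_{\Omega_f}$ is a steady weak solution in $\HH$ with stream function $\psi$, and $\om_D=\sgn(x_2)\one_D$ solves \eqref{eq:steady}.
\item The function $f$ is real analytic on $(-1,1)$.
\item We have
\begin{equation}\label{eq:slopes}
-f'(x)\simeq x\ \text{ on }[0,\tfrac12],\qquad -f'(x)\simeq\ln\Big(1+\frac1{1-x}\Big)\ \text{ on }[\tfrac12,1).
\end{equation}
In particular $f'(0)=0$, $f'<0$ on $(0,1)$, and $f'(x)\to-\infty$ as $x\to1^-$.
\item The domain $D$ is simply connected, has positive area, is symmetric about both axes, and has $C^1$ boundary.
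\end{enumerate}
\end{theorem}

\section{A variational formulation}\label{sec:variational}

\subsection{The admissible profiles}
We normalize the impulse of the patch and leave its width free. Define
\[
\MM=\Big\{f:\R\to[0,\infty]\ :\ f\text{ is even and non-increasing on }[0,\infty),\ \int_0^\infty f^2\dd x\le1\Big\}.
\]
The last integral equals the impulse $\int_{\Omega_f}y_2\dd\vy$. For $f\in\MM$ and $x>0$ we have $xf(x)^2\le\int_0^xf^2\le1$, so
\[
\Omega_f\subset\Omega_*:=\{\vy\in\HH:|y_1|y_2^2\le1\}.
\]
The section of $\Omega_f$ at height $s$ is therefore a centered interval, possibly empty, of half-length $g(s)\le s^{-2}$. We shall maximize $E(\one_{\Omega_f})$ over $\MM$, where
\[
E(\sigma)=\int_\HH\int_\HH G(\vx,\vy)\sigma(\vx)\sigma(\vy)\dd\vy\dd\vx
\]
is twice the kinetic energy of the vorticity $\sigma$.

\subsection{Horizontal slices}
Cutting the patch into horizontal segments gives the bound needed for compactness, together with the monotonicity of $F$ in $x_1$.

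\begin{lemma}\label{lem:horizontal}
We have $E(\one_{\Omega_*})<\infty$. If $f\in\MM$ and $|\Omega_f|>0$, then $F$ extends to a positive continuous function on $\overline\HH$ that tends to zero at infinity. For each $x_2\ge0$, it is even in $x_1$ and strictly decreasing in $|x_1|$. Moreover,
\begin{equation}\label{eq:axis}
F(x_1,0)=\frac1\pi\int_{\Omega_f}\frac{y_2}{(x_1-y_1)^2+y_2^2}\dd\vy.
\end{equation}
\end{lemma}

\begin{proof}
For $l\ge0$ and $z>0$, let
\[
\theta_l(x_1,z)=\frac1\pi\int_{-l}^l\frac{z\dd t}{(x_1-t)^2+z^2}.
\]
For $\vx\in\overline\HH$ and $s>0$, let
\[
\Theta_l(\vx,s)=\frac12\int_{-1}^1\theta_l\big(x_1,\max\{x_2,s\}+\tau\min\{x_2,s\}\big)\dd\tau
\]
be the mean of $\theta_l(x_1,\cdot)$ over $[|x_2-s|,x_2+s]$. For $\vx\in\HH$,
\begin{equation}\label{eq:slice}
\int_{-l}^lG(\vx,(t,s))\dd t=\frac1{2\pi}\int_{-l}^l\int_{|x_2-s|}^{x_2+s}\frac{z\dd z\dd t}{(x_1-t)^2+z^2}=\min\{x_2,s\}\,\Theta_l(\vx,s).
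\end{equation}
We have $\theta_l\le\min\{1,l/z\}\le(l/z)^{1/2}$, and the mean of $z^{-1/2}$ over an interval $[z_1,z_2]$ is $2/(\sqrt{z_1}+\sqrt{z_2})$. Hence
\begin{equation}\label{eq:majorant}
\Theta_l(\vx,s)\le m(s):=\min\{1,2s^{-3/2}\}\qquad\text{whenever } l\le s^{-2}.
\end{equation}
Note that $m\in L^1(0,\infty)$. By the symmetry of $G$, the energy of $\Omega_*$ is twice the contribution of the pairs with $y_2<x_2$. Therefore
\[
E(\one_{\Omega_*})\le2\int_0^\infty\frac2{x_2^2}\int_0^{x_2}s\,m(s)\dd s\dd x_2=4\int_0^\infty m(s)\dd s<\infty.
\]

Next, \eqref{eq:slice} gives
\[
F(\vx)=\int_0^\infty\frac{s}{\max\{x_2,s\}}\,\Theta_{g(s)}(\vx,s)\dd s.
\]
We use this formula to define $F$ for $x_2=0$, where it reduces to \eqref{eq:axis}. For $l>0$, the function $\theta_l$ is positive and continuous on $\HH$, vanishes at infinity, and is even in $x_1$. It is strictly decreasing in $x_1>0$, since
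\[
\pi\,\partial_{x_1}\theta_l=\frac z{(x_1+l)^2+z^2}-\frac z{(x_1-l)^2+z^2}.
\]
These properties pass to $\Theta_l(\cdot,s)$ on $\overline\HH$, and then to $F$. For continuity and decay we use dominated convergence, with the majorants $1$ and $m$ respectively. For the strict inequalities we use that $g>0$ on a set of positive measure.
\end{proof}

\subsection{Vertical slices}
Cutting the patch into vertical segments gives all that we need about $F_{x_2}$; compare \cite[Lemmas 3.2, 4.3 and 4.4]{HT25}.

\begin{lemma}\label{lem:vertical}
There is an absolute constant $C$ such that, if $f\in\MM$ and $|\Omega_f|>0$, then $0<-F_{x_2}\le C$ in $\HH$. Moreover, $-F_{x_2}(\vx)\ge1/C$ whenever $f\ge x_2$ on $[x_1-x_2,x_1]$.
\end{lemma}

\begin{proof}
Fix $a\ne0$ and $h>0$, and put $\ell(b)=\frac1{2\pi}\ln|b+ia|$. At height $b$, a vertical segment of length $h$ at horizontal offset $a$ contributes to $\phi$ the amount
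\[
V(b)=\int_0^h\big(\ell(b+s)-\ell(b-s)\big)\dd s.
\]
Its contribution to $-F_{x_2}$ is $-(V/b)'=K/b^2$, where $K=V-bV'$. We have $V'(b)=\ell(b+h)+\ell(b-h)-2\ell(b)$. With $z=b+ia$, it follows that
\begin{equation}\label{eq:Kprime}
K'(b)=-bV''(b)=-\frac b{2\pi}\operatorname{Re}\frac{2h^2}{z^3-h^2z}=\frac{h^2b^2\,(3a^2+h^2-b^2)}{\pi|z|^2|z^2-h^2|^2}.
\end{equation}
So $K$ first increases and then decreases on $(0,\infty)$. Also $K(0)=0$, and $K(b)\to0$ as $b\to\infty$ because $V=O(b^{-1})$ and $V'=O(b^{-2})$. Hence $K>0$ on $(0,\infty)$.

Let $\kappa(a,h)=K(1)$ and $\kappa(a,0)=0$. Then $\kappa\le\int_0^1|V''|\dd b$. Since $|\ell'(b)|\le|ab|^{-1/2}$, and the integral of $|b|^{-1/2}$ over any unit interval is less than $3$, we get $\kappa\le12|a|^{-1/2}$. Since $V''(0)=0$ and $|V'''|\le4\sup|\ell''|\le a^{-2}$, we also get $\kappa\le a^{-2}$. Thus
\begin{equation}\label{eq:kappa}
0<\kappa(a,h)\le\min\{12|a|^{-1/2},a^{-2}\}\qquad\text{for all }h>0.
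\end{equation}
If $|a|\le1\le h$ and $0\le b\le1$, then $|z|^2\le2$, $|z^2-h^2|\le3h^2$, and $h^2-b^2\ge h^2(1-b^2)$. So \eqref{eq:Kprime} gives
\begin{equation}\label{eq:kappa-lower}
\kappa(a,h)\ge\frac1{18\pi}\int_0^1b^2(1-b^2)\dd b=\frac1{135\pi}\qquad\text{for }0<|a|\le1\le h.
\end{equation}

As $V$ is homogeneous of degree one in $(a,b,h)$, we have $K(b)/b^2=b^{-1}\kappa(a/b,h/b)$. Integrating over the segments of $\Omega_f$ and substituting $y_1=x_1-ax_2$, we obtain
\[
-F_{x_2}(\vx)=\int_\R\kappa\Big(\frac{x_1-y_1}{x_2},\frac{f(y_1)}{x_2}\Big)\frac{\mathrm{d}y_1}{x_2}=\int_\R\kappa\Big(a,\frac{f(x_1-ax_2)}{x_2}\Big)\dd a.
\]
The bound in \eqref{eq:kappa} is integrable in $a$. It justifies the differentiation under the $y_1$-integral and yields the first claim. The second follows from \eqref{eq:kappa-lower} by keeping only $0<a<1$.
\end{proof}

\section{Existence of a steady patch}\label{sec:existence}

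We first solve \eqref{eq:level} by maximizing the energy.

\begin{proposition}\label{prop:max}
There are $f\in\MM$ and $c>0$ such that $\Omega_f$ is bounded, has positive area, and satisfies \eqref{eq:level}.
\end{proposition}

\begin{proof}
Take a sequence $f_n\in\MM$ along which $E(\one_{\Omega_{f_n}})$ tends to its supremum. By Helly's selection theorem for monotone functions, we may assume that $f_n\to f$ pointwise in $[0,\infty]$. By Fatou's lemma, $f\in\MM$. The functions $\one_{\Omega_{f_n}}\le\one_{\Omega_*}$ converge to $\one_{\Omega_f}$ off the graph of $f$, which is a null set. Since $E(\one_{\Omega_*})<\infty$, dominated convergence shows that $f$ is a maximizer. The maximum is positive, so $|\Omega_f|>0$.

For $c>0$, let $U_c=\{\vx\in\HH:F(\vx)>c\}$. By Lemmas \ref{lem:horizontal} and \ref{lem:vertical}, $U_c$ is bounded and equals $\Omega_{f_c}$ for an even function $f_c$ that is non-increasing on $[0,\infty)$. Each level set of $F$ meets each vertical line at most once, so it is null. Hence $\int_{U_c}x_2\dd\vx$ is continuous in $c$. It vanishes for large $c$, and it tends to infinity as $c\to0$ because $F>0$. Choose $c$ so that it equals $1$. Then $f_c\in\MM$, and $\sigma=\one_{U_c}-\one_{\Omega_f}$ satisfies
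\[
|\sigma|\le\one_{\Omega_*},\qquad \int_\HH x_2\sigma\dd\vx\ge0,\qquad (F-c)\sigma=|F-c|\,|\sigma|.
\]

We also have $E(\sigma)\ge0$. Indeed, let $\sigma_R=\sigma\one_{\{|\vx|<R\}}$. Its Green potential $u$ vanishes on the axis, and $u=O(|\vx|^{-1})$ and $\nabla u=O(|\vx|^{-2})$ at infinity. Integration by parts gives $E(\sigma_R)=\int_\HH|\nabla u|^2\ge0$, and $E(\sigma_R)\to E(\sigma)$ by dominated convergence.

The maximality of $f$ now gives
\[
0\ge E(\one_{U_c})-E(\one_{\Omega_f})=2\int_\HH x_2F\sigma\dd\vx+E(\sigma)\ge2\int_\HH x_2|F-c|\,|\sigma|\dd\vx.
\]
Since $F\ne c$ a.e., we conclude that $\sigma=0$ a.e. So $f_c$ and $f$ have the same function $F$, and $f_c$ is the required profile.
\end{proof}

The shape of the patch can be read off from \eqref{eq:level}.

\begin{theorem}\label{thm:existence}
There is an even $f\in C[-1,1]$, non-increasing on $[0,1]$, positive on $(-1,1)$, and zero at $\pm1$, that satisfies \eqref{eq:level} with $c$ given by \eqref{eq:speed}. Its graph is the set $\{\vx\in\overline\HH:F(\vx)=c\}$, and the conclusions of Lemma \ref{lem:vertical} hold for it.
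\end{theorem}

\begin{proof}
Take $f$ and $c$ from Proposition \ref{prop:max}. On $\overline\HH$, the function $F$ is continuous, strictly decreasing in $|x_1|$ and in $x_2$, and zero at infinity. As $\Omega_f\ne\emptyset$, we have $F(0,0)>c$, so $F(\rho,0)=c$ for a unique $\rho>0$. If $|x|>\rho$, then $F(x,\cdot)<c$ and $f(x)=0$. If $|x|\le\rho$, then $f(x)$ is the unique root of $F(x,\cdot)=c$, and it is positive exactly when $|x|<\rho$. The graph of $f$ over $[-\rho,\rho]$ is thus the compact set $\{F=c\}$, so $f$ is continuous.

Finally, replace $f$, $F$, and $c$ by $\rho^{-1}f(\rho\,\cdot)$, $\rho^{-1}F(\rho\,\cdot)$, and $c/\rho$. This scaling preserves the relation between $f$ and $F$, the identities \eqref{eq:level} and \eqref{eq:axis}, and the conclusions of Lemma \ref{lem:vertical}. Now $c=F(1,0)$, which is \eqref{eq:speed}.
\end{proof}

\section{Regularity of the patch boundary}\label{sec:regularity}

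From now on, $f$ is the profile of Theorem \ref{thm:existence} and $\psi=\phi-cx_2=x_2(F-c)$. We begin with analyticity, for which we use two textbook results.

\begin{itemize}
\item \emph{Linear Schauder theory} \cite[Theorems 8.33 and 8.34]{GT}. Let $B$ be a disc, let $X=\{w\in C^{1,1/2}(\overline B):w|_{\partial B}=0\}$, and let $Y=C^{1/2}(\overline B;\R^2)$. Let $M$ be a positive definite matrix field on $\overline B$ with entries in $C^{1/2}(\overline B)$. Then for each $v\in Y$, the equation $\dv(M\nabla w)=\dv v$ has a unique weak solution $w=Sv\in X$, and $S:Y\to X$ is a bounded linear map.
\item \emph{The analytic implicit function theorem} \cite[Section 4.5]{BT}. Let $X$ be a Banach space, and let $\Phi$ be an $X$-valued real analytic map near $(0,0)\in\R\times X$, with $\Phi(0,0)=0$ and $D_w\Phi(0,0)$ invertible. Then the zeros of $\Phi$ near $(0,0)$ form the graph of a real analytic map $\tau\mapsto w(\tau)$.
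\end{itemize}

\begin{theorem}\label{thm:analytic}
The function $f$ is real analytic on $(-1,1)$.
\end{theorem}

\begin{proof}
Fix $x_0\in(-1,1)$. Near $(x_0,f(x_0))$ we have $-\Delta\psi=\one_{\{\psi>0\}}$, and at this point $\psi_{x_2}=x_2F_{x_2}<0$. So $(q,p)=(x_1,\psi(\vx))$ are local coordinates. Write the inverse map as $\vx=(q,\zeta(q,p))$, and fix a small disc $B$ centered at $(x_0,0)$. Then $\zeta_p<0$ on $\overline B$, $\zeta(q,0)=f(q)$, and by \eqref{eq:reg}, $\zeta\in C^{1,3/4}(\overline B)$. We have
\[
\psi_{x_1}=-\frac{\zeta_q}{\zeta_p},\qquad \psi_{x_2}=\frac1{\zeta_p},\qquad \partial_q=\partial_{x_1}-\frac{\psi_{x_1}}{\psi_{x_2}}\partial_{x_2},\qquad \partial_p=\frac1{\psi_{x_2}}\partial_{x_2}.
\]
The chain rule for Sobolev functions gives $\partial_q\psi_{x_1}+\frac12\partial_p|\nabla\psi|^2=\Delta\psi=-\one_{\{p>0\}}$. In the variables $(q,p)$, this reads
\begin{equation}\label{eq:hodograph}
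\dv\big(A(\nabla\zeta)+(0,p_+)\big)=0\ \text{ in }B,\qquad A(\xi)=\Big(-\frac{\xi_1}{\xi_2},\ \frac{1+\xi_1^2}{2\xi_2^2}\Big).
\end{equation}
For $\xi_2<0$, the matrix $DA(\xi)$ is symmetric, with first entry $-1/\xi_2>0$ and determinant $\xi_2^{-4}$. So it is positive definite. Let $S$ be the operator above for $M=DA(\nabla\zeta)$.

We now translate $\zeta$ in $q$ near the center of $B$. Choose $\chi\in C_c^\infty(B)$ with $\chi(x_0,0)=1$. For small $|\tau|$, the map $T_\tau(q,p)=(q+\tau\chi(q,p),p)$ is a diffeomorphism of $\overline B$ that fixes $\partial B$ and leaves $p$ unchanged. Let $J_\tau$ be its Jacobian matrix, and let $w_\tau=\zeta\circ T_\tau-\zeta\in X$. Changing variables in the weak form of \eqref{eq:hodograph} gives $\dv N(\tau,w_\tau)=0$, where
\[
N(\tau,w)=(\det J_\tau)\,J_\tau^{-1}\Big(A\big(J_\tau^{-\mathsf T}\nabla(\zeta+w)\big)+(0,p_+)\Big).
\]
Thus $\Phi=S\circ N$ vanishes at $(\tau,w_\tau)$.

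The entries of $N$ are obtained from continuous affine functions of $(\tau,w)$ by sums, products, and inverses in the Banach algebra $C^{1/2}(\overline B)$. Hence $N$ is an analytic $Y$-valued map near $(0,0)\in\R\times X$. Since $D_wN(0,0)w=M\nabla w$, the derivative $D_w\Phi(0,0)$ is the identity. As $\tau\to0$, the functions $w_\tau$ stay bounded in $C^{1,3/4}$ and tend to zero in $C^1$, so they tend to zero in $X$. By the implicit function theorem, $\tau\mapsto w_\tau\in X$ is analytic near $0$. So is its value at the center of $B$, which is $f(x_0+\tau)-f(x_0)$.
\end{proof}

It remains to estimate the slope. We use one lower bound for $-F_{x_1}$ twice, first to make the inverse of $f$ Lipschitz near the axis and then to extract the logarithm.

\begin{theorem}\label{thm:slope}
The function $f$ satisfies \eqref{eq:slopes}.
\end{theorem}

\begin{proof}
Let $0\le x<1$, $y=f(x)$, and $\vx=(x,y)$. Differentiating $F(x,f(x))=c$ gives
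\begin{equation}\label{eq:quotient}
-f'(x)=F_{x_1}(\vx)/F_{x_2}(\vx).
\end{equation}
As before, let $g=g(s)$ be the half-width of $\Omega_f$ at height $s$. Since $\partial_{x_1}G=-\partial_{y_1}G$,
\begin{equation}\label{eq:F1}
-F_{x_1}(\vx)=\frac1y\int_0^{f(0)}\big[G(\vx,(g,s))-G(\vx,(-g,s))\big]\dd s=\frac1{4\pi y}\int_0^{f(0)}\ln\frac{P}{P-16xysg}\dd s,
\end{equation}
where
\[
P=\big((x-g)^2+(y+s)^2\big)\big((x+g)^2+(y-s)^2\big).
\]
The differentiation under the $s$-integral is justified by the bound $0\le G(\vx,(t,s))\le\frac1{2\pi}\ln\frac{y+s}{|y-s|}$, which also gives
\begin{equation}\label{eq:F1-upper}
-F_{x_1}(\vx)\le\frac1{2\pi}\int_0^{f(0)/y}\ln\frac{1+t}{|1-t|}\dd t\lesssim\ln\Big(2+\frac1y\Big).
\end{equation}
In the other direction, the logarithm in \eqref{eq:F1} is at least $16xysg/P$, and the second factor of $P$ is bounded. Hence
\begin{equation}\label{eq:F1-lower}
-F_{x_1}(\vx)\gtrsim x\int_0^{f(0)}\frac{s\,g(s)}{(x-g(s))^2+(y+s)^2}\dd s.
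\end{equation}

The denominator in \eqref{eq:F1-lower} is bounded, and $0<-F_{x_2}\le C$. So \eqref{eq:quotient} yields
\begin{equation}\label{eq:first}
-f'(x)\gtrsim x\qquad\text{on }[0,1).
\end{equation}
Since $f$ is even and smooth, also $-f'(x)\lesssim x$ on $[0,\frac12]$. This proves the first half of \eqref{eq:slopes}.

By \eqref{eq:first}, $g$ is the inverse of $f|_{[0,1]}$. Put $\delta=\min\{\frac12,f(\frac12)\}$. On $[0,\delta]$ we have $g\ge\frac12$, and $g$ is Lipschitz there by \eqref{eq:first}. Suppose that $y\le\delta^2$. For $y\le s\le\delta$ we have $|x-g(s)|=|g(y)-g(s)|\lesssim s$. Using \eqref{eq:F1-lower} again, we find
\[
-F_{x_1}(\vx)\gtrsim\int_y^\delta\frac{\mathrm{d}s}s\ge\frac12\ln\frac1y.
\]
Moreover, $f\ge y$ on $[x-y,x]\subset[0,x]$, so $-F_{x_2}(\vx)\simeq1$ by Lemma \ref{lem:vertical}. Together with \eqref{eq:quotient} and \eqref{eq:F1-upper}, this shows that
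\[
-f'(x)\simeq\ln(1/y)\qquad\text{for }0<y\le\delta^2.
\]
In particular $y\lesssim-g'(y)\lesssim1$ in this range, and integration gives $y^2\lesssim1-x\lesssim y$. Therefore $\ln(1/y)\simeq\ln(1+\frac1{1-x})$ for small $y$. This proves the second half of \eqref{eq:slopes} for $x$ near $1$. On the remaining compact part of $[\frac12,1)$, both sides are continuous and positive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:informal}]
Take $f$ from Theorem \ref{thm:existence}. Lemma \ref{lem:reduction} gives (1), and Theorems \ref{thm:analytic} and \ref{thm:slope} give (2) and (3). The domain $D$ has positive area and both symmetries by its definition. It is star-shaped about the origin, hence simply connected. Its boundary is analytic away from $(\pm1,0)$. Near these two points it is the curve $x_1=\pm g(|x_2|)$, which is $C^1$ because $g'(y)\to0$ as $y\to0^+$ by (3). This proves (4). Theorem \ref{thm:informal} follows, since $\psi$ is odd in $x_2$.
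\end{proof}

\end{document}
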